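\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{notation}[definition]{Notation}

\newenvironment{proof}
{\noindent{\em Proof:\ }}{\hfill$\Box$\par\medskip}
\newenvironment{proofof}[1]
{\medskip\noindent{\em Proof of {#1}:\ }}{\hfill$\Box$\par\medskip}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\rm(\theenumi)}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\newcommand\dist{\partial}
\newcommand\ts{\theta^*}
\newcommand\la{\lambda}

\begin{document}
\title{\bf Bipartite $Q$-polynomial distance-regular graphs\\
of diameter at least five}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the intersection arrays of the bipartite $Q$-polynomial
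distance-regular graphs with diameter $D\geq5$.
Such a graph is a polygon, a cube or a folded cube, or it satisfies
$c_i=(q^i-1)/(q-1)$ for an integer $q\geq2$, or it belongs to Nomura's family of
antipodal double covers with $D=5$.
Caughman and Miklavi\v{c} obtained the classification for $D\geq9$.
\end{abstract}

%*****************************************************************************
\section{Introduction}
%*****************************************************************************

\noindent
Our goal is the classification below.

\begin{theorem}\label{thm:main}
A bipartite distance-regular graph $\Gamma$ with diameter $D\geq5$ is
$Q$-polynomial if and only if one of the following holds.
\begin{enumerate}
\item\label{i:cycle}
$\Gamma$ is the $2D$-gon.
\item\label{i:cube}
$\Gamma$ is the $D$-cube.
\item\label{i:fold}
$\Gamma$ is the folded $2D$-cube.
\item\label{i:q}
There is an integer $q\geq2$ such that
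\[
c_i=\frac{q^i-1}{q-1}\qquad(1\leq i\leq D).
\]
\item\label{i:d5}
$D=5$ and there is an integer $r\geq2$ such that
\[
k=r(r^2+3r+1),\quad c_2=r(r+1),\quad c_3=k-c_2,\quad c_4=k-1.
\]
\end{enumerate}
\end{theorem}

\noindent
Four remarks place this result in context.

\begin{remark}\rm
The problem is part of the classification of the $Q$-polynomial
distance-regular graphs, which is surveyed in \cite{dkt}.
Caughman \cite{cau04} proved Theorem \ref{thm:main} for $D\geq12$, and
Miklavi\v{c} \cite{mik18} proved it for $D=9,10,11$.
To our knowledge the diameters $5\leq D\leq8$ have remained open, apart from
special cases such as girth $6$ \cite{mik25} and one array with $D=5$ that was
excluded by Vidali \cite{vidali}.
Our proof covers every $D\geq5$.
\end{remark}

\begin{remark}\rm
The bipartite dual polar graphs and the Hemmeter graphs satisfy (\ref{i:q}).
The arrays (\ref{i:d5}) come from Nomura's work on 2-homogeneous graphs
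\cite{nomura}, and the bipartite double of the Higman--Sims graph realizes $r=2$.
So (\ref{i:cycle})--(\ref{i:q}) give the complete list for $D\geq6$, and this
bound on $D$ is best possible.
We do not classify the graphs that have a given array in (\ref{i:q}) or
(\ref{i:d5}).
Nor do we treat $D=4$, where there are more examples, such as the Hadamard graphs.
\end{remark}

\begin{remark}\rm
An antipodal $Q$-polynomial distance-regular graph is dual bipartite
\cite[Theorem 8.2.4]{bcn}, and the dual bipartite graphs were classified by Dickie
and Terwilliger \cite{dt}.
Thus Theorem \ref{thm:main} completes the list of arrays of imprimitive
$Q$-polynomial distance-regular graphs with $D\geq5$ and $k\geq3$.
Only the Johnson graph $J(2D,D)$ and the halved $2D$-cube need to be added.
\end{remark}

\begin{remark}\rm
We start from the idea with which Lang and Terwilliger \cite{lt} treated the
almost-bipartite graphs.
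The parameters force an eigenvalue of the local graph $\Gamma_2^2$.
This eigenvalue is rational, hence an integer, and its integrality conflicts with
an estimate of its size.
Eigenvalues of $\Gamma_2^2$ are also used in \cite{cau04,mik18}.

In \cite{lt} the scalar $\beta=q+q^{-1}$ is an integer.
Here it need not be, as (\ref{i:q}) shows.
Our main step is to show that the local eigenvalue is congruent to $-1$ modulo
the square of the denominator of $\beta$.
This produces two positive integers $e,f$ such that (\ref{i:q}) is the case
$e=f=1$, and short estimates then settle $D\geq7$.
For $D=5,6$ we also use triple intersection numbers, as Vidali \cite{vidali} did
for the array mentioned above.
\end{remark}

%*****************************************************************************
\section{Preliminaries}
%*****************************************************************************

Our notation for distance-regular graphs follows \cite{bcn,dkt}.
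Let $\Gamma$ be distance-regular with vertex set $X$, distance function $\dist$
and diameter $D$.
Put $\Gamma_i(x)=\{y\in X:\dist(x,y)=i\}$.
When $\dist(x,y)=h$, the set $\Gamma_i(x)\cap\Gamma_j(y)$ has cardinality
$p^h_{ij}$.
We write $c_i=p^i_{1,i-1}$, $b_i=p^i_{1,i+1}$, $k_i=p^0_{ii}$ and $k=k_1$, and we
write $A_i$ for the $i$th distance matrix.
We shall use
\begin{equation}\label{e:p2}
p^2_{i,i+2}=\frac{b_2b_3\cdots b_{i+1}}{c_1c_2\cdots c_i}
\qquad(0\leq i\leq D-2).
\end{equation}

Suppose that $\theta_0=k,\theta_1,\ldots,\theta_D$ is a $Q$-polynomial ordering of
the eigenvalues.
Let $E$ be the primitive idempotent for $\theta_1$ and let $m$ be its rank.
The {\em dual eigenvalues} $\ts_i$ are defined by
$E=|X|^{-1}\sum_i\ts_iA_i$.
They are distinct, and $\ts_0=m$.
Let $\hat x\in\R^X$ be the characteristic vector of the vertex $x$.
The inner product of $E\hat x$ and $E\hat y$ is $|X|^{-1}\ts_{\dist(x,y)}$.
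We need Terwilliger's balanced set condition.

\begin{lemma}\label{l:bal}{\rm\cite{ter}}
If $\dist(x,y)=h\geq1$, then for $0\leq i,j\leq D$,
\[
\sum_{z\in\Gamma_i(x)\cap\Gamma_j(y)}E\hat z
-\sum_{z\in\Gamma_j(x)\cap\Gamma_i(y)}E\hat z
=p^h_{ij}\,\frac{\ts_i-\ts_j}{\ts_0-\ts_h}\,(E\hat x-E\hat y).
\]
\end{lemma}

Now suppose that $\Gamma$ is bipartite with $k\geq3$.
Then $b_i+c_i=k$ for all $i$.
By a {\em triple} we mean three vertices at mutual distance $2$.
The number of common neighbors of a triple will be denoted by $\gamma$.
It may depend on the triple.
Put
\begin{equation}\label{e:mu}
\mu:=1+\frac{(c_2-1)(c_2-2)}{k-2}.
\end{equation}
The next count is standard; compare \cite{curtin}.

\begin{lemma}\label{l:gamma}
Some triple has $\gamma\geq\mu$, and some triple has $1\leq\gamma\leq\mu$.
In particular, if $\mu<2$ then some triple has $\gamma=1$.
\end{lemma}

\begin{proof}
Fix $x,y$ at distance $2$ and sum over the triples $x,y,z$.
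Each common neighbor of $x,y$ has $k-2$ other neighbors, so
$\sum\gamma=c_2(k-2)>0$.
Two common neighbors of $x,y$ have $c_2-2$ other common neighbors, so
$\sum\gamma(\gamma-1)=c_2(c_2-1)(c_2-2)$.
Hence $\mu=\sum\gamma^2/\sum\gamma$ is a weighted average of the nonzero values of
$\gamma$.
\end{proof}

%*****************************************************************************
\section{Setup}
%*****************************************************************************

We set aside cases (\ref{i:cycle})--(\ref{i:fold}) of Theorem \ref{thm:main} and
work toward (\ref{i:q}) or (\ref{i:d5}).

\begin{notation}\label{n:gamma}
Until the end of Section \ref{s:res}, $\Gamma$ is a bipartite $Q$-polynomial
distance-regular graph with diameter $D\geq5$ that satisfies none of
(\ref{i:cycle})--(\ref{i:fold}).
In particular $k\geq3$.
We fix a $Q$-polynomial ordering of the eigenvalues and keep the notation of
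Section 2.
\end{notation}

\begin{lemma}\label{l:int}
The eigenvalues $\theta_i$ are integers and the dual eigenvalues $\ts_i$ are
rational.
\end{lemma}

\begin{proof}
Dickie \cite{dickie} (see also \cite{dkt}) showed that a distance-regular graph
with $D\geq5$, $k\geq3$ and two $Q$-polynomial orderings is a $D$-cube, a halved or
folded $(2D+1)$-cube, or a Hermitian dual polar graph.
Only the cube is bipartite, so $\Gamma$ has a unique $Q$-polynomial ordering.
A Galois conjugate of this ordering is again $Q$-polynomial.
So the $\theta_i$ are rational, and hence integers.
Finally, $E$ is a rational polynomial in $A_1$.
\end{proof}

\noindent
For $x\in X$, the {\em local graph} $\Gamma_2^2$ has vertex set $\Gamma_2(x)$, with
two vertices joined when their distance in $\Gamma$ is $2$.
We obtain an eigenvalue of this graph by a rank argument in the manner of Larman,
Rogers and Seidel \cite{lrs}.

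\begin{lemma}\label{l:loc}
We have $k_2\geq m$.
If $k_2>m$, then the rational number
\[
\eta:=-\frac{\ts_0-\ts_4}{\ts_2-\ts_4}
\]
is an eigenvalue of $\Gamma_2^2$, and therefore $\eta\in\Z$.
\end{lemma}

\begin{proof}
Let $Y$ be the space of real functions on $\Gamma_2(x)$ with sum zero.
The map $\phi\mapsto\sum_y\phi(y)E\hat y$ sends $Y$ into the orthogonal complement
of $E\hat x$ in $E\R^X$.
We claim that its image is all of this complement.

Let $\psi\in E\R^X$ be orthogonal to $E\hat x$ and to the image.
Then $\psi(x)=0$ and $\psi$ is constant on $\Gamma_2(x)$.
Since $\psi$ is an eigenvector of $A_2$, the constant is $0$.
Since $A_1\psi=\theta_1\psi$ and $\theta_1\neq0$ (see (\ref{e:th}) below), $\psi$
also vanishes on $\Gamma_1(x)$.
Now let $\dist(x,y)=h\geq3$.
Lemma \ref{l:bal} with $(i,j)=(1,h-1)$ expresses $E\hat y$ through vectors
$E\hat z$ with $\dist(x,z)<h$.
By induction $\psi=0$, which proves the claim.

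So the kernel of the map has dimension $(k_2-1)-(m-1)=k_2-m$.
Two distinct vertices of $\Gamma_2(x)$ are at distance $2$ or $4$.
Hence each $\phi$ in the kernel satisfies
$(\ts_0-\ts_4)\phi+(\ts_2-\ts_4)\tilde A\phi=0$, where $\tilde A$ is the adjacency
matrix of $\Gamma_2^2$.
A rational eigenvalue of a graph is an integer.
\end{proof}

%*****************************************************************************
\section{Parameters}
%*****************************************************************************

We quote the standard formulae for the parameters of $\Gamma$.
The scalar $t$ below is $s^*q$ in the notation of the cited papers.

\begin{lemma}\label{l:parms}{\rm\cite{cau99,cau02,cau04}}
There are real scalars $q,t,h^*$ with $|q|>1$ and $h^*\neq0$ for which the
following hold.
Put
\[
\la_j:=1-tq^j,\qquad h:=\frac{\la_2}{(q-1)\la_{D+1}}.
\]
Then $\la_j\neq0$ for $1\leq j\leq2D-1$, and
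\begin{align}
\theta_i&=h(q^{D-i}-q^i)&&(0\leq i\leq D),\label{e:th}\\
c_i&=\frac{h(q^i-1)\la_{D+i}}{\la_{2i}},\quad
b_i=\frac{h(q^D-q^i)\la_i}{\la_{2i}}&&(1\leq i\leq D-1),\label{e:bc}\\
\ts_i-\ts_j&=h^*(q^{-i}-q^{-j})\la_{i+j}&&(0\leq i,j\leq D),\label{e:ts}\\
m&=\frac{(q^D+q^2)(q^D-1)\la_1}{q(q^2-1)\la_{2D-1}}.\label{e:m}
\end{align}
\end{lemma}

\begin{corollary}
We have
\begin{align}
\frac{k_2}{m}-1&=\frac{(q^{D-2}-q)\la_3\la_{2D}}
{(q-1)(q^{D-2}+1)\la_{D+1}\la_{D+2}},\label{e:k2m}\\
\frac mk-1&=\frac{(q^{D-1}-1)(1+tq^D)\la_3}{(q+1)\la_2\la_{2D-1}},\label{e:mk}\\
b_{D-1}&=\frac{q^{D-1}\la_2\la_{D-1}}{\la_{D+1}\la_{2D-2}}
=1+\frac{(q^{D-1}-1)(1-t^2q^{2D})}{\la_{D+1}\la_{2D-2}}.\label{e:last}
\end{align}
Moreover,
\begin{equation}\label{e:signs}
\la_i\la_{2i}>0\quad(1\leq i\leq D-1),\qquad q\la_{2D-2}\la_{2D-1}>0.
\end{equation}
\end{corollary}

\begin{proof}
For the identities, expand using $k=\theta_0$ and $k_2=kb_1/c_2$.
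The inequalities say that $b_i/k>0$ and $c_{D-1}/k>0$.
\end{proof}

\noindent
Define $\beta:=q+q^{-1}$.
Then $|\beta|>2$, and $\beta=(\theta_0+\theta_2)/\theta_1$ is rational.
Also define $B:=q^2\la_2/\la_6$ and $\kappa:=\beta q^3/\la_6$, and for $j\geq0$ put
\begin{equation}\label{e:xi}
\xi_j:=\kappa q^{-j}\la_{2j},\qquad
\zeta_j:=\xi_j+\xi_{j+1}=\kappa(q+1)q^{-j-1}\la_{2j+1}.
\end{equation}
These scalars satisfy $\xi_{j-1}+\xi_{j+1}=\beta\xi_j$.
We have $\xi_1=\beta B$ and $\xi_3=\beta$, so $\xi_2=B+1$.
By (\ref{e:ts}),
\begin{equation}\label{e:eta}
\eta=-\xi_2=-B-1.
\end{equation}
In particular $B\in\Q$.

Given a triple $x,y,z$ and $0\leq i\leq D-2$, let
\[
N_i:=|\Gamma_{i+2}(x)\cap\Gamma_i(y)\cap\Gamma_{i+2}(z)|.
\]
We show that these integers are determined by $\gamma$.

\begin{lemma}\label{l:triple}
For each triple and for $0\leq i\leq D-2$,
\begin{equation}\label{e:Ni}
N_i=\frac{p^2_{i,i+2}\,\la_{i+2}}{\la_3\la_{2i+2}}
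\left(\la_{i+3}+\frac{q^i-1}{q-1}\,\frac{\la_4(\gamma-c_2)}{b_2}\right).
\end{equation}
\end{lemma}

\begin{proof}
Put $P_i=\Gamma_i(y)\cap\Gamma_{i+2}(z)$ and $P'_i=\Gamma_{i+2}(y)\cap\Gamma_i(z)$.
Every vertex in these sets is at distance $i$ or $i+2$ from $x$.
Let $\omega_i$ and $\omega_i'$ be the averages of $\ts_{\dist(x,\cdot)}$ over $P_i$
and $P'_i$.
Then
\begin{equation}\label{e:omega}
\omega_i=\ts_i-\frac{N_i}{p^2_{i,i+2}}(\ts_i-\ts_{i+2}).
\end{equation}
We have $\omega_0=\omega'_0=\ts_2$.
Each of $P_1,P_1'$ has $b_2$ vertices, of which $c_2-\gamma$ are adjacent to $x$.
So
\[
\omega_1=\omega_1'=\ts_3+\frac{c_2-\gamma}{b_2}(\ts_1-\ts_3).
\]

Let $1\leq i\leq D-2$.
As $v$ runs through $P_1$, the sets $\Gamma_{i+2}(z)\cap\Gamma_{i-1}(v)$ lie in $P_i$
and cover it exactly $c_i$ times.
Likewise the sets $\Gamma_{i-1}(z)\cap\Gamma_{i+2}(v)$ lie in $P'_{i-1}$ and cover
it exactly $b_{i+1}$ times.
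Apply Lemma \ref{l:bal} to the pair $z,v$ with indices $i+2,i-1$.
Average over $v\in P_1$ and take the inner product with $E\hat x$.
Using (\ref{e:ts}) for the second equality, we get
\[
\omega_i-\omega'_{i-1}
=\frac{\ts_{i-1}-\ts_{i+2}}{\ts_0-\ts_3}(\omega_1-\ts_2)
=\frac{\ts_i-\ts_{i+1}}{\ts_1-\ts_2}(\omega_1-\ts_2).
\]
The same holds with $y$ and $z$ interchanged.
By induction $\omega_i=\omega'_i$, and
\[
\omega_i-\ts_2=\frac{\ts_1-\ts_{i+1}}{\ts_1-\ts_2}(\omega_1-\ts_2).
\]
Substituting (\ref{e:omega}) and (\ref{e:ts}) gives (\ref{e:Ni}).
\end{proof}

\begin{corollary}\label{c:triple}
Put $\Lambda:=(\xi_1/\xi_2)^2$.
If $D=6$, then
\begin{equation}\label{e:N4}
N_4=\frac{\xi_2^3\xi_3\zeta_2}{\xi_4\xi_5^3\zeta_4}(\gamma-c_2+\Lambda).
\end{equation}
If $D=5$, then
\begin{equation}\label{e:N23}
N_3=\frac{\xi_2^3\zeta_2}{\xi_4^3\zeta_3}(\gamma-c_2+\Lambda),\qquad
N_2=\frac{\xi_2^2}{\xi_3^2\zeta_3}
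\Big(b_2\zeta_2+(\beta+2)\xi_2(\gamma-c_2)\Big).
\end{equation}
\end{corollary}

\begin{proof}
For $i=D-2$ the expression in parentheses in (\ref{e:Ni}) equals
$\la_{D+1}(\gamma-c_2+\Lambda)/\Lambda$.
Now use (\ref{e:p2}), (\ref{e:bc}) and (\ref{e:xi}).
\end{proof}

%*****************************************************************************
\section{Restrictions}\label{s:res}
%*****************************************************************************

{\em In this section we assume $t\neq0$.}
We shall show that Theorem \ref{thm:main}(\ref{i:d5}) holds.
Write
\[
\beta=a/d,\qquad a,d\in\Z,\quad d\geq1,\quad\gcd(a,d)=1.
\]
When a prime $p$ is under discussion, $\nu$ denotes the $p$-adic valuation.

\begin{lemma}\label{l:val}
Let $p$ be a prime divisor of $d$.
Then $\nu(B)\geq2\nu(d)$, $\nu(b_{D-1})\geq(D-1)\nu(d)$, and $\la_{2D}\neq0$.
\end{lemma}

\begin{proof}
Extend $\nu$ to $\Q(q,t)$.
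Since $\nu(\beta)=-\nu(d)<0$, we have $\nu(q)=\pm\nu(d)$.
Replacing $(q,t)$ by $(q^{-1},t^{-1})$ does not change the expressions for $k$, $B$,
$b_{D-1}$, or the condition $\la_{2D}\neq0$.
So within this proof we may take $\nu(q)=\nu(d)>0$.

The integer $k$ equals $(q^D-1)\la_2/((q-1)\la_{D+1})$, so
$\nu(\la_2)\geq\nu(\la_{D+1})$.
If $\nu(tq^2)<0$, then
\[
\nu(\la_2)=\nu(tq^2)<\min\{0,\nu(tq^{D+1})\}\leq\nu(\la_{D+1}),
\]
which is impossible.
Hence $\nu(tq^2)\geq0$.
Thus $\nu(\la_2)\geq0$, and $\nu(\la_j)=0$ for all $j\geq3$.
The assertions follow from the definition of $B$ and from (\ref{e:last}).
\end{proof}

\begin{lemma}\label{l:B}
We have $k_2>m$.
Moreover, $B$ is an integer divisible by $d^2$.
\end{lemma}

\begin{proof}
Suppose $\la_{2D}=0$, so that $t=q^{-2D}$.
By Lemma \ref{l:val}, $\beta\in\Z$.
Thus $|\beta|\geq3$ and $|q|>2.6$.
By (\ref{e:bc}), $c_2=(q+1)(q^{D-1}+1)/(q^{D-1}+q)$, and hence
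\[
\beta+1-c_2=\frac{q^{D-3}+q}{q^{D-2}+1}.
\]
The left side is an integer, while the right side is nonzero with absolute value
less than $1$.
So $\la_{2D}\neq0$, and $k_2\neq m$ by (\ref{e:k2m}).
Now apply Lemma \ref{l:loc}, equation (\ref{e:eta}) and Lemma \ref{l:val}.
\end{proof}

\noindent
Define the integers
\[
f:=B/d^2,\qquad u:=d^2f+1,\qquad w:=a^2-d^2u,\qquad e:=w-d^2.
\]
Each of $u,w,e$ is prime to $d$, and $u$ is prime to $f$.
We have
\begin{equation}\label{e:a2}
a^2=d^2u+w=d^4f+2d^2+e.
\end{equation}
The recurrence for the $\xi_j$ gives
\begin{equation}\label{e:xis}
\xi_1=adf,\quad\xi_2=u,\quad\xi_3=\frac ad,\quad\xi_4=\frac w{d^2},\quad
\xi_5=\frac{ae}{d^3},\quad\xi_6=\frac{a^2e-d^2w}{d^4}.
\end{equation}
Computing $\xi_1\xi_3-\xi_2^2$ from (\ref{e:xis}) and from (\ref{e:xi}), we find
\begin{equation}\label{e:delta}
a^2f-u^2=ef-1=-\frac{tq^2(q^4-1)^2}{\la_6^2}.
\end{equation}

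\begin{lemma}\label{l:ef}
The integers $e,f$ are positive, $ef\geq2$, and $t<0$.
\end{lemma}

\begin{proof}
We claim that $\la_2,\la_6,\la_{10}$ have the same sign.
This is clear if $t<0$, so let $t>0$.

Suppose $q<-1$.
Then $\la_j>0$ for odd $j$.
By the first part of (\ref{e:signs}) and induction, $\la_j>0$ for
$1\leq j\leq2D-2$.
This contradicts the second part of (\ref{e:signs}).

So $q>1$, and the $\la_j$ decrease.
If $\la_{j-1}>0>\la_j$ with $2\leq j\leq2D-2$, then (\ref{e:signs}) fails for
$i=\lceil j/2\rceil$.
Thus $\la_1,\ldots,\la_{2D-2}$ have a common sign.
By (\ref{e:k2m}) and $k_2>m$, the scalar $\la_{2D}$ has this sign too.
The claim follows.

Now $f=q^2\la_2/(d^2\la_6)$ and $e=d^2\la_{10}/(q^2\la_6)$ are positive integers.
By (\ref{e:delta}) and $t\neq0$, we get $ef\geq2$ and $t<0$.
\end{proof}

\noindent
Put $\tau:=-t>0$.
Note that $\la_j>1$ for even $j$.

\begin{lemma}\label{l:tau}
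We have $\tau\leq|q|^{-D}$, with equality if and only if $b_{D-1}=1$.
Equality holds if $q<0$ and $D$ is even.
\end{lemma}

\begin{proof}
Since $k>0$ and $\la_2>0$, the sign of $\la_{D+1}$ is that of $(q^D-1)/(q-1)$, which
is that of $q^{D-1}-1$.
The first assertion now follows from (\ref{e:last}) and $b_{D-1}\geq1$.

The Gram matrix of the vectors $|X|^{1/2}E\hat y$ with $y\in\Gamma_1(x)$ has
eigenvalues $\ts_0-\ts_2$ and $\ts_0+(k-1)\ts_2=m\theta_1^2/k$.
Both are nonzero, so $m\geq k$.
Let $q<0$ and let $D$ be even.
By (\ref{e:signs}), $\la_3>0>\la_{2D-1}$.
So (\ref{e:mk}) gives $1+tq^D\leq0$, that is, $\tau\geq|q|^{-D}$.
\end{proof}

\begin{lemma}\label{l:d8}
We have $D\leq7$.
\end{lemma}

\begin{proof}
Suppose $D\geq8$.
We first show $d=1$.
By Lemma \ref{l:val}, $d^{D-1}$ divides $b_{D-1}$.
So by Lemma \ref{l:tau} we may assume that $q>1$ or $D$ is odd.
Then
\[
0<\la_{D-1}<2,\qquad\la_{D+1}>\tau|q|^{D+1},\qquad\la_{2D-2}>\tau q^{2D-2}.
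\]
Since $ef\geq2$, we have $ef-1\geq f/2$.
By (\ref{e:delta}),
\[
\tau>\frac{f\la_6^2}{2q^{10}}=\frac{\la_2\la_6}{2d^2q^8}>\frac{\la_2}{2d^2q^8}.
\]
Inserting these estimates in (\ref{e:last}), we obtain
\[
d^{D-1}\leq b_{D-1}<\frac{2\la_2}{\tau^2q^{2D}}<8d^4q^{16-2D}\leq8d^4.
\]
Therefore $d=1$.

Now $e=\la_{10}/(q^2\la_6)$, and the inequality $e\geq1$ is equivalent to
$\tau\geq q^{-8}$.
By Lemma \ref{l:tau} we must have $D=8$, $t=-q^{-8}$ and $e=1$.
Then $\la_9=1+q$ and $\la_{10}=1+q^2$, so (\ref{e:bc}) gives
$c_2=\beta\xi_1/\xi_2=a^2f/u$.
Thus $u$ divides $a^2$.
But $u=a^2-2$ by (\ref{e:a2}), and $a^2\geq9$.
This is a contradiction.
\end{proof}

\noindent
From now on put $g:=\gcd(a,u)$.
By (\ref{e:a2}), also $g=\gcd(a,w)$.

\begin{lemma}\label{l:d7}
We have $D\neq7$.
\end{lemma}

\begin{proof}
Suppose $D=7$, and put
\[
R:=a^2e-d^2w=d^4(ef-1)+ew.
\]
This is a positive integer prime to $d$.
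By (\ref{e:th}), (\ref{e:last}) and (\ref{e:xis}),
\[
\theta_3=\frac{\xi_1}{\xi_4}=\frac{ad^3f}{w},\qquad
b_6=\frac{\xi_1\xi_3}{\xi_4\xi_6}=\frac{a^2d^6f}{wR}.
\]
So $w\mid af$ and $wR\mid a^2f$.
Let $p$ be a prime divisor of $a$.
If $p\nmid w$ then $p\nmid R$.
If $p\mid w$, then $p\mid u$ and so $p\nmid f$.
In that case $\nu(w)\leq\nu(a)$, whence $\nu(R)=\nu(w)=\nu(g)$.
It follows that
\begin{equation}\label{e:R}
wR\mid g^2f.
\end{equation}
In particular $R\leq wf$.
On the other hand,
\[
R-wf=(f-1)(d^4e-w)+(e-1)(d^4+w).
\]
If $d\geq2$ then $d^4e>w$, and the right side is positive because $ef\geq2$.
So $d=1$ and $w=e+1$.

Now $R>ef\geq wf/2$.
Since $g\mid w$, (\ref{e:R}) forces $g=w$ and $R=wf$.
Hence $f=ew-1$ and $u=ew$, and (\ref{e:a2}) gives $a=\pm w$.
By (\ref{e:bc}),
\[
c_2=\frac{\xi_1\zeta_4}{\xi_2\xi_4}=\frac{f(e\pm1)}{e}.
\]
As $f\equiv-1\pmod e$, this gives $e=1$.
Then $|\beta|=2$, which is false.
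\end{proof}

\begin{lemma}\label{l:d6}
We have $D\neq6$.
\end{lemma}

\begin{proof}
Suppose $D=6$.
By Lemma \ref{l:parms}, (\ref{e:xi}) and (\ref{e:xis}),
\[
k=\frac{(\beta+2)(\beta^2-1)\xi_1}{\zeta_3},\qquad
c_2=\frac{(\beta+2)\xi_1\xi_4}{\xi_2\zeta_3}=\frac{(a+2d)afw}{u(ad+w)},
\]
\[
b_5=\frac{\xi_1\zeta_2}{\xi_5\zeta_3}=\frac{d^5f(du+a)}{e(ad+w)},\qquad
\frac{b_2b_4}{c_2c_4}=\frac{\xi_1\xi_2}{\xi_4\xi_5}=\frac{d^6fu}{we}.
\]

We first show $e\mid f$.
Since $\theta_3=0$, the three-term recurrence for the $A_i$ shows that
$-b_2b_4/(c_2c_4)$ is an eigenvalue of $A_6$.
It is rational and so is an integer.
Thus $e\mid fu$.
Suppose that a prime $p$ divides both $e$ and $u$.
Then $p\nmid df$, so $p\mid du+a$ by the formula for $b_5$, and hence $p\mid a$.
Now (\ref{e:a2}) gives $p\mid d$, a contradiction.
So $e\mid f$.

Next we show $\mu<2$.
Note that $\xi_2+\xi_4=\beta^2$, and that $\xi_2=\xi_4$ if and only if $t=-q^{-6}$.
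If $\xi_2=\xi_4$, then $c_2=\beta^2-2$ and $k=(\beta^2-1)(\beta^2-2)$, so
$\mu=2-4/\beta^2$.
Now let $\xi_2\neq\xi_4$.
Then $\beta>2$ by Lemma \ref{l:tau}.
Also $d\geq2$ or $f\geq2e$, since $d=1$ and $f=e$ would give $\xi_2=\xi_4$.
In either case
\[
\frac{\xi_4}{\xi_2}=\frac{1+e/d^2}{1+d^2f}\leq\frac23,
\]
so $\xi_4\leq2\beta^2/5$.
Therefore
\[
\frac{c_2^2}{k}
=\frac{\beta(\beta+2)}{\beta^2-1}\cdot\frac{\xi_4}{\beta+\xi_4}\cdot
\frac{B}{B+1}\cdot\frac{\xi_4}{\xi_2}
<\frac{\beta(\beta+2)}{\beta^2-1}\cdot\frac{2\beta}{2\beta+5}\cdot\frac23<1.
\]
The last inequality is equivalent to $2\beta^3+7\beta^2-6\beta-15>0$, which holds
for $\beta>2$.
From $c_2^2<k$ and (\ref{e:mu}) we get $\mu<2$.

By Lemma \ref{l:gamma} there is a triple with $\gamma=1$.
For this triple (\ref{e:N4}) reads
\[
N_4=s\,(1-c_2+\Lambda),\qquad
s=\frac{d^{12}u^3(du+a)}{a^2e^3w(dw+ae)},\qquad
\Lambda=\frac{a^2d^2f^2}{u^2}.
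\]
Since $N_4\in\Z$, no prime can satisfy all of
\begin{equation}\label{e:bad}
\nu(s)<0,\qquad\nu(c_2)>0,\qquad\nu(\Lambda)>0.
\end{equation}

Suppose $p\mid e$.
Then $p\mid f$, and modulo $p$ we have $u\equiv1$, $w\equiv d^2$ and
$(a+d)(a-d)\equiv d^2$.
So none of $u$, $w$, $du+a$, $ad+w$, $dw+ae$ is divisible by $p$.
This gives (\ref{e:bad}).
Hence $e=1$.

Suppose $\nu(a)>\nu(u)$ for some prime $p$.
Then $p\nmid d$, and each of $w$, $du+a$, $ad+w$, $dw+ae$ has valuation $\nu(u)$.
Again we get (\ref{e:bad}).
Hence $a\mid u$, and so $a$ divides $w=d^2+1$.

Now (\ref{e:a2}) gives $d^4f+2d^2+1\leq(d^2+1)^2$.
Thus $f=1$, contrary to $ef\geq2$.
\end{proof}

\noindent
We are left with $D=5$.
In this case Lemma \ref{l:parms} gives $k=B(\beta^2+\beta-1)$ and
\begin{equation}\label{e:five}
c_2=\frac{B\zeta_3}{\xi_2}=\frac{f(ad+w)}{u},\quad
c_3=\frac{B(\beta+1)\xi_4}{\xi_3}=\frac{f(a+d)w}{a},\quad
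b_4=\frac{B\xi_2}{\xi_4}=\frac{d^4fu}{w}.
\end{equation}
Moreover $b_4-1=(u^2-\beta^2)/\xi_4$, so $u\geq|\beta|$.
We have $u\neq-\beta$, because $u+\beta=\zeta_2\neq0$.
So either $u=\beta$ or $u>|\beta|$.
The next two lemmas rule out the second possibility.

Assume $D=5$ and $u>|\beta|$, and write
\[
a=gn,\qquad u=gU,\qquad w=gV.
\]
Then $U,V>0$, and $n$ is prime to $dUV$.
By (\ref{e:five}) we have $U\mid nd+V$, $n\mid f$ and $V\mid fU$.
The first relation implies $\gcd(U,V)=1$, so $V\mid f$.
Define the positive integer $S$ by
\begin{equation}\label{e:S}
US=nd+V.
\end{equation}
Then $c_2=fS$.
Put $\sigma:=S/d^2=\zeta_3/u$.
We have $u(1+\sigma)=\beta(\beta+1)$, so by (\ref{e:bc}),
\begin{equation}\label{e:sigma}
c_2=B\sigma,\qquad b_2=B^2(1+\sigma)=d^2f^2(d^2+S).
\end{equation}
The inequality $u>|\beta|$ says $Ud>|n|$, and thus
\begin{equation}\label{e:Ud}
0<Ud+n<2Ud.
\end{equation}
By (\ref{e:delta}), $n^2f-U^2$ is a positive integer.
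By (\ref{e:a2}), $d^2(n^2f-U^2)=UV-n^2$.
Hence
\begin{equation}\label{e:UV}
UV\geq d^2+n^2.
\end{equation}
Finally, (\ref{e:N23}) becomes
\begin{align}
N_3&=\frac{d^7U^2(Ud+n)}{V^3S}
\left(\gamma-fS+\frac{n^2d^2f^2}{U^2}\right),\label{e:N3}\\
N_2&=\frac{d^3U}{n^2S}\Big(b_2(Ud+n)+(a+2d)U(\gamma-fS)\Big).\label{e:N2}
\end{align}

\begin{lemma}\label{l:mu5}
If $D=5$ and $u>|\beta|$, then $\mu<2$.
\end{lemma}

\begin{proof}
Suppose $\mu\geq2$.
Then $c_2\geq3$, so $k-2>b_2$.
By (\ref{e:mu}) and (\ref{e:sigma}),
\[
2\leq\mu<1+\frac{c_2^2}{b_2}=\sigma+\frac1{1+\sigma}.
\]
It follows that $\sigma>1.6$ and $\mu<\sigma+0.4$.

Factor $V=V_1V_2$ into coprime parts, where the prime divisors of $V_1$ are those
prime divisors of $V$ for which $\nu(Ud+n)\leq2\nu(V)$.
For such a prime, (\ref{e:N3}) shows that the last factor of $N_3$ has valuation at
least $\nu(V)$.
Since $V\mid f$, it follows that $V_1\mid\gamma$ for every triple.
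By Lemma \ref{l:gamma}, $V_1\leq\mu<\sigma+0.4$.

We claim $V_2\leq Ud/2$.
If $V_2=1$ this holds because $Ud>|n|\geq1$.
If $V_2>1$, then $2V_2^2\leq Ud+n<2Ud$, so $Ud>V_2^2\geq2V_2$.

By (\ref{e:S}) and $|n|<Ud$, we have $V>Ud^2(\sigma-1)$.
Therefore
\[
2d(\sigma-1)<V_1<\sigma+0.4.
\]
If $d\geq2$ this gives $\sigma<1.5$, a contradiction.
If $d=1$ then $\sigma$ is an integer with $\sigma\geq2$, and we get
$\sigma\leq2(\sigma-1)<V_1\leq\sigma$.
This is a contradiction as well.
\end{proof}

\begin{lemma}\label{l:d5}
If $D=5$, then $u=\beta$.
\end{lemma}

\begin{proof}
Suppose $u>|\beta|$.
By Lemmas \ref{l:gamma} and \ref{l:mu5}, some triple has $\gamma=1$.
For this triple, the last factor in (\ref{e:N3}) is a unit at each prime divisor of
$V$.
Hence
\begin{equation}\label{e:V3}
V^3\mid Ud+n.
\end{equation}
We have $n\mid f$, and $n^2\mid b_2$ by (\ref{e:sigma}).
So (\ref{e:N2}) gives $n^2\mid a+2d$.
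Since $n\mid a$ and $\gcd(n,d)=1$, it follows that $n\in\{\pm1,\pm2\}$.

If $n<0$, then (\ref{e:S}) gives $U<V$ and $d<V$.
So $V\geq2$ and $0<Ud+n<V^2$, contrary to (\ref{e:V3}).
Thus $n\in\{1,2\}$.

If $V=1$, then $d^2+n^2\leq U\leq nd+1$ by (\ref{e:S}) and (\ref{e:UV}).
This forces
\begin{equation}\label{e:sp1}
(n,d,U,V)=(1,1,2,1).
\end{equation}

Now let $V\geq2$.
If $S>n$, then $U\leq(nd+V)/(n+1)$.
Together with $d^2<UV$ this gives $d<V$ and $U<V$.
Then $Ud+n<V^2+2<V^3$, contrary to (\ref{e:V3}).
So $S\leq n$.
If $n=2$, then $d,V$ are odd and hence so is $S$.
Therefore $S=1$ and $U=nd+V$.
Now (\ref{e:V3}) and (\ref{e:UV}) give
\[
V^3\mid n(d^2+1)+dV,\qquad V\mid d^2+1,\qquad d^2<V(nd+V).
\]

Let $n=2$.
Then $d<2.42V$, so $V^3<14.2V^2+2$ and $V\leq14$.
As $V$ is odd and divides $d^2+1$, we have $V=5$ or $V=13$.
For $V=5$ the possible values of $d$ are $3,7$, and for $V=13$ they are $5,21,31$.
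The corresponding values of $2(d^2+1)+dV$ are $35,135$ and $117,1157,2327$.
None is divisible by $V^3$.

So $n=1$.
Then $d<1.62V$, so $V^3<4.25V^2+1$ and $V\leq4$.
As $V\mid d^2+1$, we have $V=2$.
Then $d\leq3$ and $8\mid(d+1)^2$, so
\begin{equation}\label{e:sp2}
(n,d,U,V)=(1,3,5,2).
\end{equation}

It remains to exclude (\ref{e:sp1}) and (\ref{e:sp2}).
In both cases $g=d^2U+V$ by (\ref{e:a2}).

In case (\ref{e:sp1}) we find $\beta=3$ and $B=5$, and the intersection array is
\[
\{55,54,50,35,10;\,1,5,20,45,55\}.
\]
This is the array excluded by Vidali \cite{vidali}, and we include the short
argument.
We have $k_5=210$ and $p^2_{35}=175$, so $p^2_{55}=35$.
By (\ref{e:N3}), $N_3=12\gamma+15$.
Since $N_3\leq p^2_{55}$, every triple has $\gamma\leq1$.
But $\mu>1$, contrary to Lemma \ref{l:gamma}.

In case (\ref{e:sp2}) we find $\beta=47/3$, $u=235$, $f=26$ and $e=85$.
Thus $\zeta_0=60865$ and $\zeta_4=4277/27$.
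By (\ref{e:m}),
\[
m=\frac{(\beta-1)(\beta^2+\beta-1)\zeta_0}{\zeta_4}
=\frac{44\cdot2341\cdot185}{13},
\]
which is not an integer.
\end{proof}

%*****************************************************************************
\section{Proof}
%*****************************************************************************

We now assemble the results above.

\begin{proofof}{Theorem \ref{thm:main}}
Let $\Gamma$ be $Q$-polynomial and suppose that
(\ref{i:cycle})--(\ref{i:fold}) all fail.
Then Notation \ref{n:gamma} applies.
Let $q,t$ be as in Lemma \ref{l:parms}.

Suppose $t=0$.
By (\ref{e:bc}) and $c_D=k=\theta_0$, we have $c_i=(q^i-1)/(q-1)$ for
$1\leq i\leq D$.
Here $q=c_2-1$ is a nonnegative integer with $|q|>1$.
So (\ref{i:q}) holds.

Suppose $t\neq0$.
By Lemmas \ref{l:d8}, \ref{l:d7} and \ref{l:d6} we have $D=5$, and by Lemma
\ref{l:d5} we have $\beta=u=B+1$.
Put $r:=B$.
This is an integer, and $r\geq2$ because $\beta>2$.
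We have $\xi_2=\xi_3=r+1$ and $\xi_4=r(r+1)$.
Now $k=r(r^2+3r+1)$, and (\ref{e:five}) gives
\[
c_2=r(r+1),\qquad c_3=r^2(r+2)=k-c_2,\qquad b_4=1.
\]
So (\ref{i:d5}) holds.

For the converse, the graphs in (\ref{i:cycle})--(\ref{i:fold}) are $Q$-polynomial
by \cite[Chapter 8]{bcn}.
A graph satisfying (\ref{i:q}) has classical parameters $(D,q,0,1)$, so it is
$Q$-polynomial by \cite[Corollary 8.4.2]{bcn}.
A graph satisfying (\ref{i:d5}) has the eigenvalue $\theta=r(r+2)$, and
$(c_2-1)\theta^2=(k-c_2)(k-2)$.
Curtin \cite{curtin} showed that a bipartite distance-regular graph with such an
eigenvalue is 2-homogeneous and $Q$-polynomial.
\end{proofof}

%*****************************************************************************
% Bibliography
%*****************************************************************************

\end{document}
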